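\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\sheafF}{\mathscr{F}}
\newcommand{\pf}{1/p^{\infty}}
\newcommand{\Alg}{\operatorname{Mod}_R^{\mathrm{alg}}}
\newcommand{\Perf}{\operatorname{Mod}_R^{\mathrm{perf}}}
\newcommand{\Shv}{\operatorname{Shv}_{\textup{\'et}}(\operatorname{Spec}(R),\F_p)}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

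\title[The Mod $p$ Riemann-Hilbert Correspondence via Traces]{The Riemann-Hilbert Correspondence in Positive Characteristic via Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\setcounter{subsection}{0}
\setcounter{theorem}{0}

Fix a prime $p$. Over a perfect field of characteristic $p$, a finite-dimensional mod $p$ Galois representation amounts to a finite-dimensional vector space with a bijective Frobenius-semilinear operator \cite[Proposition 4.1.1]{Katz}. Bhatt and Lurie extended this dictionary to all \'etale $\F_p$-sheaves over all $\F_p$-algebras \cite[Theorems 1.0.2 and 2.4.3]{BL}:

\begin{theorem}[Bhatt-Lurie]\label{main}
For every commutative $\F_p$-algebra $R$, there is an exact and fully faithful functor $\RH$ from the category of \'etale sheaves of $\F_p$-vector spaces on $\Spec(R)$ to the category of $R$-modules $M$ with a bijective Frobenius-semilinear map $\varphi: M \to M$. A pair $(M,\varphi)$ lies in its essential image exactly when each $x \in M$ satisfies an equation
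\begin{equation}\label{monic}
\varphi^n x = a_0 x + a_1 \varphi x + \cdots + a_{n-1} \varphi^{n-1} x
\end{equation}
with $n \geq 0$ and $a_i \in R$. On this essential image, an inverse of $\RH$ is the functor $\Sol$ which sends $M$ to its \'etale sheaf of $\varphi$-fixed elements.
\end{theorem}

This paper gives a short and elementary proof of Theorem \ref{main}. It rests on two explicit calculations, one with a polynomial in one variable and one with the trace of a finite free algebra. Both are carried out directly over $R$. The only inputs from \'etale topology are the four textbook facts listed in \S\ref{sec.etale}. We use no $\operatorname{Ext}$ or $\operatorname{Tor}$ groups, no derived categories and no constructible sheaves, and we do not assume the theorem for fields.

\subsection{Outline}

Call $(M,\varphi)$ \emph{algebraic} if it satisfies the conditions of Theorem \ref{main}. After fixing notation in \S\ref{sec.overview}, we show in three steps that $\Sol$ is an equivalence on algebraic modules.

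\begin{itemize}
\item In \S\ref{sec.exact}, we attach to equation \eqref{monic} a polynomial $Q(t)$ with derivative $-1$. Adjoining a root of $Q - 1$ shows that $\Sol$ is exact. Adjoining an invertible root of $Q$ shows that it kills no nonzero algebraic module.

\item In \S\ref{sec.trace}, we consider a standard \'etale $R$-scheme $U = \Spec(B[g^{-1}])$, where $B = R[T]/(f)$. We show that the free sheaf $\F_p[U]$ is the solution sheaf of the finite free $R$-module $B$, equipped with the operator $b \mapsto g^{p-1}b^p$. We then show that each map $\F_p[U] \to \Sol(M)$ is induced by a map $B \to M$, given by a formula
$$ b \mapsto \varphi^{-r}\bigl( \Tr( b^{p^r} m ) \bigr), \qquad m \in B \otimes_R M.$$

\item The sheaves $\F_p[U]$ generate the category of \'etale sheaves. In \S\ref{sec.proof}, we deduce the theorem by taking direct sums and cokernels.
\end{itemize}

The argument also shows that $\RH$ is left adjoint to $\Sol$ and identifies the modules which correspond to constructible sheaves (\S\ref{sec.complements}). We do not treat the derived and $p^n$-torsion refinements of Theorem \ref{main}.

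\subsection{The Work of B\"ockle-Pink and Bhatt-Lurie}

For Noetherian $R$ and constructible sheaves, the correspondence is due to B\"ockle and Pink, who express it in terms of crystals \cite[Theorem 10.3.6]{BP}. The proof of the general case in \cite{BL} goes through a substantial theory of Frobenius modules. It includes a $\operatorname{Tor}$-vanishing theorem (Theorem 3.5.1 there), holonomic modules and their supports (\S 4), an analogue of Kashiwara's theorem (Theorem 5.3.1), and a functor $f_!$ for \'etale $f$, built by induction and descent (Theorem 5.4.1). Full faithfulness is then obtained by embedding constructible sheaves in finite direct images, and essential surjectivity by a d\'evissage to fields.

We take from \cite[\S 6.1]{BL} the plan of treating the sheaves $\F_p[U]$ first and passing to colimits. Multiplying the Frobenius by a power of $g$ is the known way to extend by zero; see \cite{BP} and \cite[Proposition 5.2.4]{BL}. Thus the module that we attach to $U$ is the one predicted by their results. Our contribution is to verify its mapping property directly with the trace, and to combine this with the direct argument of \S\ref{sec.exact}. Together these replace all of the theory just listed.

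\subsection{The Work of Mathew}

A second proof was given by Mathew \cite{Mathew}. He embeds both sides in the derived $\infty$-category of sheaves on the big site of perfect $R$-schemes and matches the two images by a henselian rigidity argument. This yields more than Theorem \ref{main}: it covers unbounded complexes of $p$-power torsion sheaves and gives a closed formula for $\RH$. Its key input is Breen's theorem \cite{Breen} on the higher extensions of the additive group on the perfect site, whose proofs use the Steenrod algebra, functor homology, or $v$-descent (see \cite[\S 1]{Mathew}). No result of this kind is needed below.

\subsection{Other Related Works}

Over an algebraically closed field, the polynomial $Q$ is the classical tool for finding a fixed vector of a semilinear operator; see \cite[\S III, Lemma 3.3]{CL} and \cite[Lemma 7.3.2]{BL}. We run that calculation over an arbitrary ring. The trace identity of Lemma \ref{idempotent} is a form of Euler's formula for the dual basis of a monogenic algebra \cite[Chapter III, \S 6]{Serre}. Our use of it is modeled on the familiar proof that integral closure commutes with \'etale base change. The two preliminary lemmas of \S\ref{sec.overview} are known (compare \cite[Propositions 3.2.9 and 4.2.1]{BL}), and we include their proofs.

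\section{Overview}\label{sec.overview}
\setcounter{subsection}{0}
\setcounter{theorem}{0}

In this section we introduce the two categories and the functor between them, and restate Theorem \ref{main} in the form that we will prove (Theorem \ref{equivalence}). The terminology follows \cite{BL}. From now on, $R$ is an arbitrary commutative $\F_p$-algebra, and unadorned tensor products are taken over $R$.

\subsection{Frobenius Modules}

\begin{definition}
A \emph{Frobenius module} over $R$ is an $R$-module $M$ with an additive map $\varphi: M \to M$ such that $\varphi(ax) = a^p \varphi(x)$ for $a \in R$ and $x \in M$. Morphisms are $R$-linear maps commuting with $\varphi$. We call \eqref{monic} a \emph{monic equation of order $n$} for $x$; when $n = 0$ it reads $x = 0$. The module $M$ is \emph{perfect} if $\varphi$ is bijective, and \emph{algebraic} if in addition every element satisfies a monic equation. These conditions define full subcategories $\Alg \subseteq \Perf$.
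\end{definition}

For an $R$-algebra $A$, we write $M_A$ for the Frobenius module $A \otimes M$ over $A$, with $\varphi(a \otimes x) = a^p \otimes \varphi x$. For an $R$-linear map $\lambda$, we write $\lambda_A = \id_A \otimes \lambda$.

\begin{lemma}\label{finite}
An element $x$ of a Frobenius module satisfies a monic equation if and only if it lies in a finitely generated $\varphi$-stable $R$-submodule.
\end{lemma}

\begin{proof}
If \eqref{monic} holds, then the span of $x, \ldots, \varphi^{n-1}x$ is $\varphi$-stable. Conversely, let $x = x_1, \ldots, x_d$ span a $\varphi$-stable submodule, and write $\varphi x_i = \sum_j c_{ij} x_j$. The subring $R_0 = \F_p[c_{ij}] \subseteq R$ is Noetherian, and the finite $R_0$-module $\sum_i R_0 x_i$ contains every $\varphi^n x$. So the chain of submodules $\sum_{i<n} R_0 \varphi^i x$ stabilizes.
\end{proof}

It follows that the elements which satisfy a monic equation form a submodule, so $\Alg$ is closed under arbitrary direct sums. It is evidently closed under kernels and cokernels. Hence it is an abelian category, and its inclusion into $\Perf$ is exact.

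\begin{construction}
The \emph{perfection} $M^{\pf}$ of a Frobenius module $M$ is the colimit of $M \xrightarrow{\varphi} M \xrightarrow{\varphi} \cdots$, where $a \in R$ acts by $a^{p^r}$ on the term of index $r \geq 0$, and $\varphi$ acts termwise. It is perfect. A morphism $\lambda$ from $M$ to a perfect module extends uniquely to $M^{\pf}$, by $\varphi^{-r} \lambda$ on the term of index $r$.
\end{construction}

\subsection{\'Etale Sheaves}\label{sec.etale}

Let $\Shv$ be the category of \'etale sheaves of $\F_p$-vector spaces on $\Spec(R)$, viewed as functors on \'etale $R$-algebras. For an \'etale $R$-scheme $U = \Spec(A)$, let $\F_p[U]$ be the sheaf freely generated by $U$, so that $\Hom(\F_p[U], \sheafF) = \sheafF(A)$. We use the following facts, for which see \cite[Chapters I and II]{Milne} or \cite{Stacks}.

\begin{itemize}
\item[(E1)] For an $R$-module $M$, the functor $\widetilde{M}: A \mapsto A \otimes M$ is an \'etale sheaf. The functor $M \mapsto \widetilde{M}$ is exact.

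\item[(E2)] An algebra $R[t_1, \ldots, t_d]/(f_1, \ldots, f_d)$ in which $\det(\partial f_i/\partial t_j)$ is invertible is \'etale over $R$.

\item[(E3)] Every \'etale $R$-scheme has an open cover by spectra of \emph{standard \'etale} $R$-algebras \cite[Tag 00UE]{Stacks}. These are the algebras $A = B[g^{-1}]$, where $B = R[T]/(f)$ with $f$ monic, $g \in B$, and $f'$ is invertible in $A$.

\item[(E4)] Isomorphisms of sheaves can be detected on stalks at the points $R \to k$, with $k$ an algebraically closed field. The sheaf represented by an \'etale $R$-scheme $U$ has as its stalk the set $U(k)$ of $R$-morphisms $\Spec(k) \to U$. The stalk of $\F_p[U]$ is the vector space with basis $U(k)$.
\end{itemize}

\subsection{The Solution Functor}

For a Frobenius module $M$, let $\Sol(M)$ be the kernel of $\varphi - 1: \widetilde{M} \to \widetilde{M}$, so that
$$ \Sol(M)(A) = \{ s \in M_A : \varphi s = s \}.$$
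The functor $\Sol$ is left exact and commutes with arbitrary direct sums.

\begin{lemma}\label{perfection}
For every Frobenius module $M$, the map $\Sol(M) \to \Sol(M^{\pf})$ is an isomorphism. If $M$ is finitely generated over $R$, then $M^{\pf}$ is algebraic.
\end{lemma}

\begin{proof}
The operator $\varphi$ is locally nilpotent on the kernel and cokernel of $M \to M^{\pf}$, and remains so after tensoring with an \'etale $R$-algebra. Hence $\varphi - 1$ is invertible on the associated sheaves, and the first assertion follows from the snake lemma. For $x \in M^{\pf}$, some $\varphi^r x$ comes from $M$. If $M$ is finitely generated, Lemma \ref{finite} gives a monic equation for $\varphi^r x$, which is also a monic equation for $x$.
\end{proof}

\begin{theorem}\label{equivalence}
The functor $\Sol: \Alg \to \Shv$ is an equivalence.
\end{theorem}

To obtain Theorem \ref{main}, compose an inverse of this equivalence with the exact inclusion $\Alg \subseteq \Perf$.

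\section{Exactness of the Solution Functor}\label{sec.exact}
\setcounter{subsection}{0}
\setcounter{theorem}{0}

This section is devoted to the following statement:

\begin{proposition}\label{exact}
The functor $\Sol: \Alg \to \Shv$ is exact. If $M$ is algebraic and $\Sol(M) = 0$, then $M = 0$.
\end{proposition}

Both assertions come from one identity, which we derive in \S\ref{sec.polynomial} and apply in \S\ref{sec.roots}.

\subsection{An Auxiliary Polynomial}\label{sec.polynomial}

\begin{construction}\label{polynomial}
Let $x$ be an element of a Frobenius module $M$ which satisfies \eqref{monic} with $n \geq 1$. Define polynomials $c_i \in R[t]$ by
$$ c_{-1} = 0, \qquad c_i = c_{i-1}^p + a_i t^p \quad (0 \leq i < n),$$
and put
$$ Q = c_{n-1} - t = -t + \sum_{i=0}^{n-1} a_i^{p^{n-1-i}} t^{p^{n-i}}, \qquad u = \sum_{i=0}^{n-1} c_i \otimes \varphi^i x \in M_{R[t]}.$$
Then $Q' = -1$. Substituting $c_{i-1}^p = c_i - a_i t^p$ and using \eqref{monic}, we find
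\begin{equation}\label{identity}
\begin{aligned}
\varphi u &= \sum_{i=0}^{n-1} (c_i - a_i t^p) \otimes \varphi^i x + c_{n-1}^p \otimes \varphi^n x \\
&= u + Q^p \otimes \varphi^n x.
\end{aligned}
\end{equation}
\end{construction}

\subsection{Adjoining Roots}\label{sec.roots}

\begin{lemma}\label{surjective}
If $M$ is algebraic, then $\varphi - 1: \widetilde{M} \to \widetilde{M}$ is an epimorphism of \'etale sheaves.
\end{lemma}

\begin{proof}
Let $R'$ be an \'etale $R$-algebra and let $x \in M_{R'}$. Since $M_{R'}$ is spanned by elements which satisfy monic equations, Lemma \ref{finite} gives a monic equation for $x$ over $R'$, of some order $n \geq 1$. Apply Construction \ref{polynomial} over $R'$, and set $A = R'[t]/(Q-1)$. This algebra is \'etale over $R'$ by (E2). It is faithfully flat over $R'$, because $Q - 1$ is nonconstant over every residue field. In $M_A$, identity \eqref{identity} reads $(\varphi - 1)u = \varphi^n x$. Therefore
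\[ x = (\varphi - 1)(u - x - \varphi x - \cdots - \varphi^{n-1} x). \qedhere \]
\end{proof}

\begin{lemma}\label{nilpotent}
Let $M$ be a Frobenius module with $\Sol(M) = 0$. If $x \in M$ satisfies a monic equation, then $x$ is killed by a power of $\varphi$.
\end{lemma}

\begin{proof}
We argue by induction on the order $n$ of the equation \eqref{monic}, for all $R$ and $M$ at once. If $n = 0$, then $x = 0$. Otherwise, apply Construction \ref{polynomial} and consider the \'etale $R$-algebra $A = R[t^{\pm 1}]/(Q)$. By \eqref{identity}, the image of $u$ in $M_A$ is fixed by $\varphi$, so it is zero. Its last coefficient $c_{n-1} = t$ is a unit of $A$. The relation $u = 0$ therefore gives a monic equation of order $n-1$ for $1 \otimes x \in M_A$. The sheaf $\Sol(M_A)$ is a restriction of $\Sol(M)$, so it vanishes. By induction, there is an $r$ such that $\varphi^r x$ maps to zero in $M_A$.

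Let $N \subseteq M$ be the $R$-span of the elements $\varphi^j x$ with $j \geq r$. It maps to zero in $M_A$, and by \eqref{monic} it is generated by the first $n$ of these elements. Over any algebraically closed field in which some $a_i$ is nonzero, $Q$ is separable of degree $>1$, and so has a nonzero root. Thus each map $R[a_i^{-1}] \to A[a_i^{-1}]$ is faithfully flat, and $M[a_i^{-1}] \to M_A[a_i^{-1}]$ is injective. It follows that $N[a_i^{-1}] = 0$. Choose $l \geq r$ so large that $a_i^{p^l} N = 0$ for all $i$. Applying $\varphi^l$ to \eqref{monic} gives
\[ \varphi^{n+l} x = \sum_{i=0}^{n-1} a_i^{p^l} \varphi^{i+l} x = 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
Exactness follows from (E1), Lemma \ref{surjective} and the snake lemma. The second assertion follows from Lemma \ref{nilpotent}, since $\varphi$ is injective on an algebraic module.
\end{proof}

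\section{Standard \'Etale Algebras}\label{sec.trace}
\setcounter{subsection}{0}
\setcounter{theorem}{0}

Throughout this section, we fix a standard \'etale algebra $A = B[g^{-1}]$ with $B = R[T]/(f)$, as in (E3), and set $U = \Spec(A)$. Let $E$ denote the finite free $R$-module $B$, regarded as a Frobenius module by means of
$$ \varphi_E(b) = g^{p-1} b^p.$$

\begin{proposition}\label{generator}
There is a section $\epsilon \in \Sol(E)(A)$ with the following properties:
\begin{itemize}
\item[$(a)$] The map $\F_p[U] \to \Sol(E)$ determined by $\epsilon$ is an isomorphism.
\item[$(b)$] For every perfect Frobenius module $M$ and every $s \in \Sol(M)(A)$, there is a morphism of Frobenius modules $\lambda: E \to M$ with $\lambda_A(\epsilon) = s$.
\end{itemize}
\end{proposition}

We construct $\epsilon$ in \S\ref{sec.diagonal}, and prove $(a)$ and $(b)$ in \S\ref{sec.stalks} and \S\ref{sec.formula}.

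\subsection{The Diagonal Idempotent}\label{sec.diagonal}

Let $\Tr: B \to R$ be the trace of the finite free $R$-algebra $B$, so that $\Tr_A$ is the trace of the $A$-algebra $A \otimes B$. We have
\begin{equation}\label{tracefrob}
\Tr(b^p) = \Tr(b)^p.
\end{equation}
Indeed, this holds for any square matrix over an $\F_p$-algebra. It suffices to check it for the generic matrix, which can be made triangular over an algebraically closed field.

\begin{lemma}\label{idempotent}
Let $\mu: A \otimes B \to A$ be the multiplication map. There is an idempotent $e \in A \otimes B$ such that $\mu(e) = 1$ and
$$ ez = (\mu(z) \otimes 1) e, \qquad \Tr_A(ez) = \mu(z) \qquad \text{for all } z \in A \otimes B.$$
\end{lemma}

\begin{proof}
Let $\theta \in A$ be the image of $T$, and write $f = (T - \theta)h$ in $A[T]$. Since $h(\theta) = f'(\theta)$ is a unit, the Chinese remainder theorem gives
$$ A \otimes B = A[T]/(f) \simeq A \times A[T]/(h).$$
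Both factors are free over $A$, and the first projection is $\mu$. Take $e = (1,0)$.
\end{proof}

\begin{construction}
Put $\epsilon = (g^{-1} \otimes 1)e \in A \otimes B = E_A$. Since $(1 \otimes g)e = (g \otimes 1)e$, we have
$$ \varphi(\epsilon) = (1 \otimes g)^{p-1} \epsilon^p = (g^{p-1} g^{-p} \otimes 1) e = \epsilon.$$
Thus $\epsilon$ belongs to $\Sol(E)(A)$.
\end{construction}

\subsection{Computation of Stalks}\label{sec.stalks}

\begin{proof}[Proof of Proposition \ref{generator}$(a)$]
In a basis of $E$, the equation $\varphi v = v$ becomes a square system $v_i = \sum_j c_{ij} v_j^p$ with $c_{ij} \in R$. Its Jacobian matrix is the identity, so by (E2) it defines an affine \'etale $R$-scheme, which represents $\Sol(E)$. By (E4), the stalk of $\Sol(E)$ at a point $R \to k$ is therefore
$$ V = \{ b \in k[T]/(f) : b = g^{p-1} b^p \}.$$
The ring $k[T]/(f)$ is a product of local Artinian rings, indexed by the roots $\alpha \in k$ of $f$. Let $e_\alpha$ be the corresponding idempotents. We compute $V$ one factor at a time.
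\begin{itemize}
\item If $g(\alpha) = 0$, then $1 - (gb)^{p-1}$ is a unit of the factor for every $b$, and the only solution is zero.
\item The roots with $g(\alpha) \neq 0$ are the points of $U(k)$. Such a root is simple, because $f'$ is invertible in $A$. So the factor is $k$, and the solutions in it are the $\F_p$-multiples of $g(\alpha)^{-1}$.
\end{itemize}
Hence the elements $g(\alpha)^{-1} e_\alpha$, for $\alpha \in U(k)$, form a basis of $V$. At a point $\alpha \in U(k)$, the idempotent $e$ specializes to $e_\alpha$ by its construction, so $\epsilon$ specializes to $g(\alpha)^{-1} e_\alpha$. The map $\F_p[U] \to \Sol(E)$ thus carries a basis to a basis on every stalk.
\end{proof}

\subsection{The Trace Construction}\label{sec.formula}

\begin{proof}[Proof of Proposition \ref{generator}$(b)$]
We first clear the denominators of $s \in M_A = M_B[g^{-1}]$. Choose $i \geq 0$ and $m_0 \in M_B$ with image $g^i s$ in $M_A$. Since $\varphi s = s$, the element $\varphi m_0 - g^{i(p-1)} m_0$ maps to zero in $M_A$, so it is killed by $g^j$ for all large $j$. Choose such a $j$ for which $q = i + j$ is a power of $p$, say $q = p^r$. Then $m = g^j m_0$ has image $g^q s$ in $M_A$, and
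\begin{equation}\label{eigen}
\varphi m = g^{jp} \varphi m_0 = g^{jp + i(p-1)} m_0 = g^{q(p-1)} m.
\end{equation}

Define an $R$-linear map $\tau: B \to M$ by $\tau(b) = (\Tr \otimes \id_M)(bm)$. By \eqref{tracefrob}, the map $\Tr \otimes \id_M: M_B \to M$ commutes with $\varphi$. So \eqref{eigen} gives
\begin{equation}\label{tau1}
\varphi (\tau(b)) = \tau( g^{q(p-1)} b^p ).
\end{equation}
If $m = \sum_\nu b_\nu \otimes x_\nu$, then Lemma \ref{idempotent} gives the following equality in $M_A$:
\begin{equation}\label{tau2}
\tau_A(e) = \sum_\nu \Tr_A\bigl( e (1 \otimes b_\nu) \bigr) \otimes x_\nu = \sum_\nu b_\nu \otimes x_\nu = g^q s.
\end{equation}

As $M$ is perfect, we may now define
$$ \lambda: E \to M, \qquad \lambda(b) = \varphi^{-r} (\tau(b^q)).$$
This map is additive. It is $R$-linear because $\varphi^{-r}(a^q y) = a \varphi^{-r}(y)$ for $a \in R$ and $y \in M$. It is a morphism of Frobenius modules because \eqref{tau1} gives
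$$ \varphi(\lambda(b)) = \varphi^{-r} \bigl(\tau( g^{q(p-1)} b^{pq} )\bigr) = \lambda( g^{p-1} b^p ).$$
Finally, $\varphi^r (\lambda_A(z)) = \tau_A(z^q)$ for every $z$ in the ring $A \otimes B$, since both sides are additive and agree on pure tensors. The element $\lambda_A(\epsilon)$ is fixed by $\varphi$ because $\epsilon$ is. Using $e^q = e$ and \eqref{tau2}, we conclude that
\[ \lambda_A(\epsilon) = \varphi^r (\lambda_A(\epsilon)) = \tau_A(\epsilon^q) = g^{-q} \tau_A(e) = s. \qedhere \]
\end{proof}

\section{The Riemann-Hilbert Correspondence}\label{sec.proof}
\setcounter{subsection}{0}
\setcounter{theorem}{0}

In \S\ref{sec.mainproof} we deduce Theorem \ref{equivalence} from Propositions \ref{exact} and \ref{generator}. This completes the proof of Theorem \ref{main}. In \S\ref{sec.complements} we record some by-products.

\subsection{Proof of the Main Theorem}\label{sec.mainproof}

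\begin{proof}[Proof of Theorem \ref{equivalence}]
For $P$ algebraic and $M$ perfect, consider the map
$$ \rho: \Hom(P, M) \to \Hom( \Sol(P), \Sol(M) ).$$
It is injective. Indeed, suppose that $\Sol(\lambda) = 0$, and let $I$ be the image of $\lambda$, which is algebraic. The map $\Sol(P) \to \Sol(I)$ is an epimorphism by Proposition \ref{exact}, and $\Sol(I) \to \Sol(M)$ is a monomorphism. Hence $\Sol(I) = 0$, and $I = 0$ by the same proposition.

Call $P$ \emph{good} if $\rho$ is bijective for every perfect $M$. As functors of $P \in \Alg$, the source and target of $\rho$ both take direct sums to products and cokernels to kernels (Proposition \ref{exact}). So good modules are closed under direct sums and cokernels. Let $U$ and $E$ be as in \S\ref{sec.trace}. By Lemma \ref{perfection} and Proposition \ref{generator}$(a)$, the module $E^{\pf}$ is algebraic with solution sheaf $\F_p[U]$. For $P = E^{\pf}$, the map $\rho$ becomes
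$$ \Hom(E,M) \to \Sol(M)(A), \qquad \lambda \mapsto \lambda_A(\epsilon),$$
which is surjective by Proposition \ref{generator}$(b)$. Thus $E^{\pf}$ is good.

By (E3), every sheaf $\sheafF$ is a quotient of a direct sum of sheaves $\F_p[U]$ with $U$ standard \'etale. Applying this to the kernel as well, we obtain an exact sequence
$$ \Sol(P_1) \to \Sol(P_0) \to \sheafF \to 0$$
with $P_0$ and $P_1$ good. The first arrow comes from a morphism $P_1 \to P_0$. Its cokernel $P$ is good and satisfies $\Sol(P) \simeq \sheafF$. This proves that $\Sol$ is essentially surjective.

Now let $M$ be algebraic, and take $\sheafF = \Sol(M)$. Since $P$ is good, the isomorphism $\Sol(P) \simeq \Sol(M)$ comes from a morphism $P \to M$. By Proposition \ref{exact}, the kernel and cokernel of this morphism have zero solution sheaves, and therefore vanish. So every algebraic module is good, and $\Sol$ is fully faithful on $\Alg$.
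\end{proof}

\subsection{Complements}\label{sec.complements}

\begin{remark}
Since every algebraic module is good, we have
$$\Hom(\RH(\sheafF), M) \simeq \Hom(\sheafF, \Sol(M))$$
for all perfect $M$, algebraic or not. This recovers \cite[Theorem 6.1.1]{BL}, and shows that our functor $\RH$ agrees with the one defined there.
\end{remark}

We also recover \cite[Theorem 7.4.1]{BL}. A Frobenius module is \emph{holonomic} if it is the perfection of a Frobenius module which is finitely presented over $R$. For this corollary only, we use the following properties of constructible sheaves on $\Spec(R)$ \cite[Expos\'e IX, \S 2]{SGA4}. They form an abelian subcategory of $\Shv$. It contains the sheaves $\F_p[U]$ for $U$ affine \'etale, and the sheaves represented by affine \'etale $R$-schemes. A constructible sheaf which is a filtered union of subsheaves equals one of them.

\begin{corollary}
A sheaf $\sheafF$ is constructible if and only if $\RH(\sheafF)$ is holonomic.
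\end{corollary}

\begin{proof}
If $\sheafF$ is constructible, then the direct sums in \S\ref{sec.mainproof} can be taken finite. So $\RH(\sheafF)$ is the cokernel of a map $E_1^{\pf} \to E_0^{\pf}$, with $E_0$ and $E_1$ finite free over $R$. After applying a power of $\varphi$, the images of a basis of $E_1$ lift to $E_0$. The smallest $\varphi$-stable submodule $N \subseteq E_0$ containing these lifts is finitely generated over $R$, by Lemma \ref{finite}. The cokernel is $(E_0/N)^{\pf}$, since both have the same morphisms to perfect modules. Hence it is holonomic.

Conversely, suppose that $\RH(\sheafF) = M^{\pf}$ with $M$ finitely presented. Choose a surjection $E_0 \to M$ from a finite free module, and lift $\varphi$ to $E_0$ on a basis. Doing the same for the kernel gives an exact sequence of Frobenius modules $E_1 \to E_0 \to M \to 0$, which stays exact after perfection. By Lemma \ref{perfection} and Proposition \ref{exact}, $\sheafF$ is the cokernel of $\Sol(E_1) \to \Sol(E_0)$. As in \S\ref{sec.stalks}, these two sheaves are represented by affine \'etale $R$-schemes. So $\sheafF$ is constructible.
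\end{proof}

\end{document}
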